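# Combined *P*-value Functions for Any Number of Heterogeneous Trials: Estimands and Exact Coverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combined *p*-value functions give compatible tests, estimates and confidence intervals (CIs) that are exact when all trials share one effect. For two trials with different effects, their large-sample limits are known. We find these limits for any number $k$ of trials and then determine what the CIs cover in finite samples. The worst-case coverage of Edgington's $1-\alpha$ CI for the inverse standard error weighted average effect is exactly $1-\alpha$ if $\alpha\le 2/k!$, and zero otherwise. We also obtain the exact worst-case coverage of the two-trials rule and of Tippett's, Fisher's and Pearson's methods. Over all monotone combination methods, an estimand can be covered at every level under arbitrary heterogeneity if and only if it is a weighted average of the trial effects. For any positive weights, we construct such a method whose CIs also converge to the full range of the true effects. Its point estimate can be that of fixed-effect meta-analysis, so adapting to heterogeneity need not cost any efficiency in point estimation.

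## 1 Introduction

Regulators usually ask for two significant pivotal trials before approving a drug. This two-trials rule yields a decision but no effect estimate. Pawel, Roos and Held [1] obtained compatible estimates and CIs by viewing the rule, and five alternatives, as combined *p*-value functions [2,3]. Their main result describes what happens when the two true effects differ and the standard errors tend to zero. The two-trials rule and Pearson's method converge to the smaller effect, Tippett's and Fisher's methods to the larger, and meta-analysis and Edgington's method to weighted averages. Edgington's CI alone converges to the whole interval between the two effects.

A limit does not say how often a CI covers its target. For the 14-day regimen in the RESPIRE trials, the two-trials rule gives a 95% CI from $-0.57$ to $-0.01$ for the log rate ratio, and Edgington's method gives $-0.64$ to $-0.05$ [1]. We will see that the first procedure can cover its target with probability as low as 83%, whereas the second always attains 95%. With five trials, Edgington's guarantee is lost.

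Later and related work leaves this question open. Held et al. [4] give closed forms for Wilkinson's and Tippett's methods with $k$ trials and study heterogeneity by simulation. Kronthaler and Held [5] use a random-effects model. Pawel et al. [6] investigate weighted versions of Edgington's method and compare CI widths for two studies, with calibration under homogeneity. Earlier, Xie et al. [3] connected sums of *p*-value functions with robust estimation, and Claggett et al. [7] developed resampling inference for ordered trial effects. Fixed-effect meta-analysis is known to remain valid for a weighted average effect [8]. Our impossibility result is related in spirit to that of Hirano and Porter [9], who rule out quantile-unbiased estimation of nondifferentiable functionals. Here the CI may be conservative under heterogeneity, and smooth estimands are ruled out as well unless they are linear.

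Section 2 extends the limits of [1] to $k$ trials, and Section 3 derives worst-case coverages. Section 4 treats all monotone methods and constructs new ones. Section 5 returns to RESPIRE, and Section 6 discusses limitations. All proofs are in the Appendix.

## 2 Combined *p*-value functions

Let $\hat\theta_i\sim \mathrm N(\theta_i,\sigma_i^2)$, $i=1,\dots,k$, be independent, with $k\ge2$ and known standard errors. Denote the ordered true effects by $\theta_{(1)}\le\dots\le\theta_{(k)}$, and put $z_a=\Phi^{-1}(a)$. For the alternative "greater", the *p*-value of trial $i$ at the null value $\mu$ is
$$p_i(\mu)=\Phi\{x_i(\mu)\},\qquad x_i(\mu)=(\mu-\hat\theta_i)/\sigma_i .$$
The alternative "less" follows by changing signs. We have $x(\mu)=Z+\delta(\mu)$, where $Z$ is standard normal in $\mathbb R^k$ and $\delta_i(\mu)=(\mu-\theta_i)/\sigma_i$.

A *combination method* is any Borel function $g:\mathbb R^k\to[0,1]$ that is nondecreasing in each argument and makes $g(Z)$ uniform. It may depend on the standard errors. Its *p*-value function is $p(\mu)=g\{x(\mu)\}$, its rejection regions are $A_a=\{g\le a\}$, and its estimation function is
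$$\hat\mu(a)=\sup\{\mu:p(\mu)\le a\}.$$
The median estimate is $\hat\mu(1/2)$, and the $1-\alpha$ CI is $\{\mu:\alpha/2<p(\mu)<1-\alpha/2\}$.

Let $F_n$ and $G_n$ be the distribution functions of a sum of $n$ independent standard uniform and standard exponential variables, respectively. Five of the methods in [1] are then as follows.

| Method | Combined *p*-value |
|---|---|
| $k$-trials rule (Wilkinson) | $(\max_i p_i)^k$ |
| Tippett | $1-(1-\min_i p_i)^k$ |
| Pearson | $G_k\{-\sum_i\log(1-p_i)\}$ |
| Fisher | $1-G_k(-\sum_i\log p_i)$ |
| Edgington | $F_k(\sum_i p_i)$ |

For a unit vector $w$ with nonnegative entries, put
$$\sigma_w=\frac1{\sum_i w_i/\sigma_i},\qquad \theta_w=\sigma_w\sum_i\frac{w_i}{\sigma_i}\theta_i,\qquad\text{so that}\qquad w\cdot\delta(\mu)=\frac{\mu-\theta_w}{\sigma_w}. \tag{1}$$
Every weighted average has this form. Stouffer's method $g(x)=\Phi(w\cdot x)$ has $\hat\mu(a)=\hat\theta_w+\sigma_wz_a$, where $\hat\theta_w$ is the same average of the estimates. The sixth method, fixed-effect meta-analysis, is the case $w_i\propto1/\sigma_i$. Equal $w_i$ give
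$$\bar\theta=\frac{\sum_i\theta_i/\sigma_i}{\sum_i1/\sigma_i}.$$

### 2.1 Asymptotics

**Theorem 1.** *Fix $a\in(0,1)$ and label the trials so that $\theta_1\le\dots\le\theta_k$. Put $\tau_a=\theta_1$ for the $k$-trials rule and Pearson's method, and $\tau_a=\theta_k$ for Tippett's and Fisher's methods. For Edgington's method, put $t=F_k^{-1}(a)$ and*
$$\tau_a=\begin{cases}\theta_{\lceil t\rceil}&\text{if $t$ is not an integer},\\[1mm] \displaystyle\max_{i\le t}\,\min_{l>t}\frac{\theta_i/\sigma_i+\theta_l/\sigma_l}{1/\sigma_i+1/\sigma_l}&\text{if $t$ is an integer}.\end{cases}$$
*There is a constant $K$, depending only on the method, $k$ and $a$, such that*
$$|\hat\mu(a)-\tau_a|\le(K+\max_i|Z_i|)\,\max_i\sigma_i .$$

For $k=2$ this recovers the limits in [1]. It adds an error bound that is uniform in the true effects and the ratios of the standard errors.

For larger $k$, two properties of Edgington's method change. Its median estimate targets the median effect when $k$ is odd, rather than a weighted average. Also, since $F_k(1)=1/k!$, its CI converges to $[\theta_{(1)},\theta_{(k)}]$ for all $\theta$ if and only if $\alpha<2/k!$.

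## 3 Coverage under heterogeneity

Fix the standard errors. An *estimand* is any function $\tau=\tau(\theta)$, which may involve these standard errors. We call a method *valid for $\tau$ at level $1-\alpha$* if
$$\Pr\{p(\tau)\le\alpha/2\}\le\alpha/2\quad\text{and}\quad\Pr\{p(\tau)\ge1-\alpha/2\}\le\alpha/2\qquad\text{for all }\theta\in\mathbb R^k .$$
The tails are controlled separately because regulatory tests are one-sided. The *worst-case coverage* is the infimum of the coverage probability over $\theta$. Table 1 summarizes this section.

**Table 1.** Worst-case coverage of 95% CIs, for any standard errors.

| Method | Target | $k=2$ | $k=3$ | $k=4$ | $k=5$ |
|---|---|---|---|---|---|
| $k$-trials rule / Tippett | smallest / largest effect | 0.829 | 0.699 | 0.596 | 0.517 |
| Pearson / Fisher | smallest / largest effect | 0.781 | 0.538 | 0.336 | 0.197 |
| Edgington | $\bar\theta$ | 0.950 | 0.950 | 0.950 | 0 |
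| Edgington | median effect (odd $k$) | – | 0.859 | – | 0.685 |
| Edgington | all effects at once | 0.603 | 0.220 | 0.014 | 0 |
| Stouffer; methods of Section 4.2 | $\theta_w$ | 0.950 | 0.950 | 0.950 | 0.950 |

### 3.1 The maximum, minimum and product methods

**Theorem 2.** *The worst-case coverage of the $k$-trials rule for $\theta_{(1)}$, and of Tippett's method for $\theta_{(k)}$, is*
$$(1-\alpha/2)^{1/k}-(\alpha/2)^{1/k}.$$
*That of Pearson's method for $\theta_{(1)}$, and of Fisher's method for $\theta_{(k)}$, is*
$$\min\left\{1-\alpha,\ e^{-G_k^{-1}(\alpha/2)}-e^{-G_k^{-1}(1-\alpha/2)}\right\}.$$

The values in the first two rows of Table 1 are also the limiting coverages as the standard errors vanish, provided the targeted effect is not tied with another. Larger trials therefore do not remove the undercoverage.

### 3.2 Edgington's (sum) method

**Theorem 3.** *Let $t=F_k^{-1}(\alpha/2)$.*

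1. *If $\alpha\le2/k!$, Edgington's method is valid for $\bar\theta$ at level $1-\alpha$. If $\alpha>2/k!$, its worst-case coverage for $\bar\theta$ is zero.*
2. *Its worst-case coverage for $\theta_{(r)}$ is $F_n(k-t)-F_n(t)$, where $n=\min\{r,k+1-r\}$.*
3. *The infimum of the probability that its CI contains all true effects is $\max\{1-t,0\}^2$. For distinct true effects, this is also the limit as the standard errors vanish.*

Part 1 gives validity at every level for two trials. It covers up to four trials at the 95% level, and up to six at the 99.875% level associated with the two-trials rule. With three trials, the point estimate converges to the median effect, yet the 95% CI is valid for $\bar\theta$ and not for the median.

Part 3 qualifies the statement in [1,6] that Edgington's CI for two trials asymptotically contains both effects. This is true of the closed limiting interval. However, the probability that the observed CI contains two distinct effects tends to $(1-\sqrt\alpha)^2$, which is about 60% for a 95% CI.

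## 4 General combination methods

### 4.1 Possible estimands

One might hope that some other method is valid for the smallest or the median effect. The next result excludes this.

**Theorem 4.** *Suppose that a combination method and an estimand $\tau$ satisfy one of the following conditions.*

- *(a) For each $\theta$, the probability that the CI misses $\tau(\theta)$ is $O(\alpha)$ as $\alpha\downarrow0$.*
- *(b) The method is valid for $\tau$ at one level $1-\alpha$, and $\tau$ is scale-equivariant, that is, $\tau(\lambda\theta)=\lambda\tau(\theta)$ for $\lambda>0$.*

*Then $\tau=\theta_w$ for some $w$. If $A_a$ is permutation invariant, for all small $a$ in case (a) or for $a=\alpha/2$ in case (b), then $\tau=\bar\theta$. If the method is valid at all levels, its median estimate is $\hat\theta_w$.*

Validity at all levels implies (a), which assumes nothing about the form of $\tau$. Conversely, Stouffer's method is valid for $\theta_w$ at all levels. **The estimands that can be covered at all levels are thus exactly the weighted averages.**

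At a single level, Theorems 1, 3 and 4 show that the four methods of Section 3.1 are valid for no scale-equivariant estimand. The same holds for Edgington's method when $\alpha>2/k!$.

Call a method *additive* if its test statistic is $\sum_i\psi_i(x_i)$ with continuous, strictly increasing $\psi_i$. This includes the weighted Edgington, inverse chi-square and Cauchy combinations.

**Corollary 5.** *For $k\ge3$, an additive method is valid for some estimand at all levels only if it is Stouffer's method. For $k=2$, the weighted Edgington method has this property only if its weights are equal.*

### 4.2 Valid methods that adapt to heterogeneity

Stouffer's CIs collapse to a point however much the effects differ. Edgington's two-trial CI widens instead, but its median estimate is less efficient, which is described as a trade-off in [1]. Nonadditive methods avoid this trade-off for every $k$.

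**Theorem 6.** *Let $w$ be a unit vector with positive entries, and let $0<\varepsilon<1/2$. There is a continuous combination method, depending only on $w$ and $\varepsilon$, that is orientation invariant, $g(-x)=1-g(x)$, and has the following properties.*

1. *It is valid for $\theta_w$ at all levels, and its median estimate is $\hat\theta_w$.*
2. *At every level, its CI limits converge in probability to $\theta_{(1)}$ and $\theta_{(k)}$ as the standard errors vanish.*
3. *If all true effects are equal, then with probability at least $1-\varepsilon$,*
$$|\hat\mu(a)-(\hat\theta_w+\sigma_wz_a)|\le\varepsilon\sigma_w\qquad\text{for all }a\in[\varepsilon,1-\varepsilon].$$

The CI runs from
$$\min\{\hat\theta_w+c\sigma_w,\ \min_i(\hat\theta_i+b_i\sigma_i)\}\quad\text{to}\quad\max\{\hat\theta_w-c\sigma_w,\ \max_i(\hat\theta_i-b_i\sigma_i)\}, \tag{2}$$
with level-dependent constants $b_1,\dots,b_k$ and $c<0$. For $w_i\propto1/\sigma_i$, the point estimate is exactly the meta-analytic one. Under homogeneity, the CI is then close to the meta-analytic CI in the sense of part 3.

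For equal $w_i$, there are two explicit methods with properties 1 and 2.

**An extension of Edgington's method.** Let $V$ be a centered normal vector with unit variances and all correlations equal to $-1/(k-1)$. Define
$$T(x)=\Pr(V_i\le x_i\text{ for all }i)-\Pr(V_i\ge x_i\text{ for all }i),\qquad g(x)=\Pr\{T(Z)\le T(x)\}. \tag{3}$$
For $k=2$ we have $T=p_1+p_2-1$, so this is Edgington's method. For every $k$, its median estimate is the inverse standard error weighted average. It was observed in [1] that the plain sum of *p*-values loses this property.

**A completion of the $k$-trials rule.** Fix $\alpha_0\in(0,1/2)$. In (2), take
$$b_1=\dots=b_k=\beta,\qquad c=\sqrt k\,z_{\alpha_0}\Phi(-\beta),\qquad\beta\in\mathbb R. \tag{4}$$
The combined *p*-value equals $(\max_ip_i)^k$ when $\max_ip_i\le\alpha_0$, and exceeds $\alpha_0^k$ otherwise. The method therefore reproduces the decisions of the $k$-trials rule at every per-trial level up to $\alpha_0$. For $\alpha/2\le\alpha_0^k$, its CI runs from
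$$\min_i\{\hat\theta_i+\sigma_iz_{(\alpha/2)^{1/k}}\}\quad\text{to}\quad\max_i\{\hat\theta_i-\sigma_iz_{(\alpha/2)^{1/k}}\}. \tag{5}$$
One limit comes from the $k$-trials rule and the other from Tippett's method.

By Theorem 4, the point estimate is forced. Any method that agrees with the two-trials rule at small significance levels, and is valid for some estimand at all levels, must report the inverse standard error weighted average.

## 5 Application to the RESPIRE trials

Table 2 applies (4) with $\alpha_0=0.49$ and the alternative "less". All entries follow from values reported in [1].

**Table 2.** Log rate ratios from the completed two-trials rule.

| Regimen | Estimate | 95% CI | 99.875% CI | One-sided *p* |
|---|---|---|---|---|
| 14 days | $-0.34$ | $-0.68$ to $-0.01$ | $-0.85$ to $0.16$ | 0.021 |
| 28 days | $-0.31$ | $-0.79$ to $0.17$ | $-0.96$ to $0.35$ | 0.209 |

The *p*-values are those of the two-trials rule. By (5), each 99.875% CI is the smallest interval containing the two individual 95% CIs. Both contain zero, in agreement with the failure of the rule. Within the normal model, all four CIs are valid for $\bar\theta$ whatever the true effects are.

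## 6 Discussion

The limit of an estimate and the quantity covered by its CI need not agree. The limits include minima, maxima and medians, but a monotone method that is exact under homogeneity can be valid at all levels only for a weighted average. Investigators who want such inference for the smallest effect must give up exactness under homogeneity or monotonicity. For a weighted average, they can combine exactness, validity, efficient point estimation and CIs that reflect disagreement between trials.

Our results assume independent normal estimates with known standard errors. The estimand $\bar\theta$, like that of meta-analysis, depends on the relative precision of the trials. For unequal $w_i$, the constants in (2) must be found numerically. A small $\varepsilon$ also delays the widening of the CI, and we have not studied how best to choose it.

Two questions remain open. Theorem 4(b) controls each tail, and so says nothing about methods that control only the total error at one level. For even $k\ge4$, Edgington's method is not valid for the limit of its median estimate, which is scale-equivariant but nonlinear, and we have not determined the exact worst-case coverage for that target.

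## References

1. Pawel S, Roos M, Held L. Combined *p*-value functions for compatible effect estimation and hypothesis testing in drug regulation. arXiv:2503.10246, 2025.
2. Singh K, Xie M, Strawderman WE. Combining information from independent sources through confidence distributions. *Ann Stat.* 2005;33:159–183.
3. Xie M, Singh K, Strawderman WE. Confidence distributions and a unifying framework for meta-analysis. *J Am Stat Assoc.* 2011;106:320–333.
4. Held L, Hofmann F, Pawel S. A comparison of combined *p*-value functions for meta-analysis. *Res Synth Methods.* 2025;16:758–785.
5. Kronthaler D, Held L. Edgington's method for random-effects meta-analysis part I: estimation. arXiv:2510.12301, 2025 (merged into arXiv:2510.13216).
6. Pawel S, Fontana S, Chen J, et al. Edgington's combination method for two-study meta-analysis: an empirical evaluation in 1226 meta-analyses. arXiv:2607.25819, 2026.
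7. Claggett B, Xie M, Tian L. Meta-analysis with fixed, unknown, study-specific parameters. *J Am Stat Assoc.* 2014;109:1660–1671.
8. Rice K, Higgins JPT, Lumley T. A re-evaluation of fixed effect(s) meta-analysis. *J R Stat Soc A.* 2018;181:205–227.
9. Hirano K, Porter JR. Impossibility results for nondifferentiable functionals. *Econometrica.* 2012;80:1769–1790.
10. Prékopa A. On logarithmic concave measures and functions. *Acta Sci Math (Szeged).* 1973;34:335–343.
11. Ehrhard A. Symétrisation dans l'espace de Gauss. *Math Scand.* 1983;53:281–301.
12. Borell C. The Brunn–Minkowski inequality in Gauss space. *Invent Math.* 1975;30:207–216.
13. Efron B. Increasing properties of Pólya frequency functions. *Ann Math Stat.* 1965;36:272–279.
14. Mudholkar GS. The integral of an invariant unimodal function over an invariant convex set: an inequality and applications. *Proc Am Math Soc.* 1966;17:1327–1333.

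## Appendix: Technical details

### A.1 Preliminaries

Inequalities between vectors are coordinatewise, and $\mathbf 1=(1,\dots,1)$. A set $A$ is a *lower set* if $y\le x\in A$ implies $y\in A$. We use four classical results.

- **Prékopa [10].** Marginals of log-concave functions are log-concave. In particular, convolutions and distribution functions of log-concave densities are log-concave, as is $\delta\mapsto\Pr(Z+\delta\in A)$ for convex $A$.
- **Ehrhard [11], for intervals.** The function $\Phi^{-1}\{\Phi(v)-\Phi(u)\}$ is concave on $\{u<v\}$.
- **Gaussian isoperimetry [12].** If $\Pr(Z\in A)=a$, the Euclidean $y$-neighborhood of $A$ has probability at least $\Phi(z_a+y)$.
- **Efron [13].** If $Y_1,\dots,Y_n$ are independent with log-concave densities, then $\mathrm E(Y_j\mid\sum_lY_l=s)$ is nondecreasing in $s$.

**Lemma A.** *Let $A$ be a lower set with $\Pr(Z\in A)=a\in(0,1)$, and let $m=m(A)=-\mathrm E(Z\mid Z\in A)$. Then $m\ge0$, $\sum_im_i\ge\phi(z_a)/a$, and*
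$$\Pr(Z+\delta\in A)\ge a\exp(-m\cdot\delta-\|\delta\|^2/2). \tag{6}$$
*If $A$ is convex, then also*
$$\Pr(Z+\delta\in A)\le a\exp(-m\cdot\delta). \tag{7}$$

*Proof.* Given the other coordinates, $A$ restricts $Z_i$ to a lower half-line, so $m_i\ge0$. Next,
$$\Pr(Z+\delta\in A)=a\,\mathrm E\{\exp(\delta\cdot Z-\|\delta\|^2/2)\mid Z\in A\}.$$
Jensen's inequality gives (6). The logarithm of this probability has gradient $-m$ at zero. For convex $A$ it is concave, which gives (7).

Finally, $A+y\mathbf 1$ contains the $y$-neighborhood of $A$ for $y\ge0$. Hence $\Pr(Z-y\mathbf 1\in A)\ge\Phi(z_a+y)$, with equality at $y=0$. Comparing derivatives at zero gives $a\sum_im_i\ge\phi(z_a)$. ∎

By (1) and (7),
$$A_a\text{ convex and }m(A_a)\propto w\quad\Longrightarrow\quad\Pr\{p(\theta_w)\le a\}\le a\ \text{ for all }\theta. \tag{8}$$
A permutation invariant set has $m\propto\mathbf 1$. That case of (8) also follows from Mudholkar's inequality [14].

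### A.2 Limiting estimation functions (Theorem 1)

Let $x_{[1]}\ge\dots\ge x_{[k]}$ be the ordered coordinates of $x$. Put $M(x)=x_{[1]}$ for the $k$-trials rule and Pearson's method, and $M(x)=x_{[k]}$ for Tippett's and Fisher's methods. For Edgington's method, put $j=\lceil t\rceil$, and let $M(x)=x_{[j]}$ if $t<j$ and $M(x)=(x_{[j]}+x_{[j+1]})/2$ if $t=j$. We claim that for large $K$,
$$\{M\le-K\}\subset A_a\subset\{M\le K\}. \tag{9}$$

This is immediate for the $k$-trials rule and Tippett's method. For Fisher's method it follows from $(\min_ip_i)^k\le\prod_ip_i\le\min_ip_i$. For Pearson's method, apply the same inequalities to the $1-p_i$.

For Edgington's method, write $S=\sum_i\Phi(x_i)$. If $j-1<t<j$, then (9) follows from
$$j\Phi(x_{[j]})\le S\le j-1+k\Phi(x_{[j]}).$$
If $t=j$, write $x_{[j]}=M+d$ and $x_{[j+1]}=M-d$ with $d\ge0$. Then
$$\Phi(M-d)-k\Phi(-M-d)\le S-j\le k\Phi(M-d)-\Phi(-M-d).$$
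By log-concavity of $\Phi$,
$$\frac{\Phi(|M|-d)}{\Phi(-|M|-d)}\ge\frac{\Phi(|M|)}{\Phi(-|M|)}.$$
The right side exceeds $k$ for large $|M|$, and then $S-j$ has the sign of $M$. This proves (9).

Next we check that $M\{\delta(\tau_a)\}=0$. This is clear except when $t=j$. In that case, the continuous increasing function $\min_{i\le j}\delta_i(\mu)+\max_{l>j}\delta_l(\mu)$ is nonpositive exactly when some $i\le j$ has $\delta_i+\delta_l\le0$ for all $l>j$. That condition says $\mu\le\tau_a$, so the function vanishes at $\tau_a$. Since $\tau_a\in[\theta_j,\theta_{j+1}]$, it equals $2M\{\delta(\tau_a)\}$ there.

Finally, $M$ is nondecreasing and $M(x+y\mathbf 1)=M(x)+y$. Let $y>K+\max_i|Z_i|$. Then $M\{x(\mu)\}>K$ at $\mu=\tau_a+y\max_i\sigma_i$, and $M\{x(\mu)\}<-K$ at $\mu=\tau_a-y\max_i\sigma_i$. The bound now follows from (9). ∎

### A.3 Coverage of the extreme effects (Theorem 2)

The variable $\Phi(Z_i+\delta_i)$ has density
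$$\rho_i(p)=\exp\{\delta_i\Phi^{-1}(p)-\delta_i^2/2\},\qquad0<p<1. \tag{10}$$
Suppose $\theta_1$ is the smallest effect, and take $\mu=\theta_1$. Then $p_1$ is uniform, and $\rho_2,\dots,\rho_k$ are nonincreasing.

For the $k$-trials rule, set $Y_i=p_i$ and $W=\max_{i\ge2}Y_i$. For Pearson's method, set $Y_i=-\log(1-p_i)$ and $W=\sum_{i\ge2}Y_i$. Write $\mathrm E_0$ for expectation under homogeneity. In both cases, $(Y_2,\dots,Y_k)/W$ is independent of $W$ under homogeneity. Hence the likelihood ratio of $W$,
$$R(v)=\mathrm E_0\Big\{\prod_{i\ge2}\rho_i(p_i)\ \Big|\ W=v\Big\},$$
is nonincreasing in $v$.

Coverage means $l<\max(Y_1,W)<u$ or $l<Y_1+W<u$, respectively, where $l$ and $u$ are the null quantiles at $\alpha/2$ and $1-\alpha/2$. Let $h(v)$ be the conditional coverage given $W=v$.

- For the $k$-trials rule, $h$ equals $u-l$ on $[0,l]$, $u$ on $(l,u)$, and zero afterwards.
- For Pearson's method, $h(v)=e^v(e^{-l}-e^{-u})$ on $[0,l]$, after which it decreases to zero.

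Put $q=\min\{h(0),1-\alpha\}$. In both cases there is $v_0>0$ such that $h\ge q$ before $v_0$ and $h\le q$ after $v_0$. Therefore
$$\mathrm E\,h(W)-q=\mathrm E_0[\{h(W)-q\}R(W)]\ge R(v_0)(1-\alpha-q)\ge0.$$
The coverage equals $1-\alpha$ under homogeneity and tends to $h(0)$ as $\delta_2,\dots,\delta_k\to-\infty$. Its infimum is thus $q$.

For the $k$-trials rule $q=h(0)$, because $(1-a)^{1/k}-a^{1/k}$ is convex on $[0,1/2]$ and agrees with $1-2a$ at both ends. Changing signs gives the results for Tippett's and Fisher's methods. ∎

### A.4 Coverage of Edgington's method (Theorem 3)

The CI contains $\mu$ exactly when $t<S(\mu)<k-t$, where $S(\mu)=\sum_ip_i(\mu)$.

**Part 1.** The condition $\alpha\le2/k!$ means $t\le1$. Define
$$f(u,v)=\Phi^{-1}\{\Phi(u)+\Phi(v)\}=-\Phi^{-1}\{\Phi(-v)-\Phi(u)\}\quad\text{for }u+v<0,$$
and $f=+\infty$ otherwise. This function is nondecreasing in each argument, and it is convex by Ehrhard's inequality. Composing it repeatedly shows that $\Phi^{-1}\{\sum_i\Phi(x_i)\}$, set to $+\infty$ where the sum is at least one, is convex.

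For $t\le1$, the set $\{\sum_i\Phi(x_i)<t\}$ is therefore convex, and so is its closure $A_{\alpha/2}$. It is also permutation invariant, so (8) bounds the lower tail at $\bar\theta$. The upper tail follows by changing signs.

If $t>1$, choose $\theta$ with $\delta(\bar\theta)=\lambda(k-1,-1,\dots,-1)$. This is possible because the entries sum to zero. As $\lambda\to\infty$, we have $S(\bar\theta)\to1<t$, so the coverage tends to zero.

**Part 2.** Take $\mu=\theta_{(r)}$. By (10), one *p*-value is uniform, $k-r$ others have nonincreasing densities, and the remaining $r-1$ have nondecreasing densities. A nonincreasing density on $(0,1)$ is a mixture of uniform densities on intervals $(0,b)$. For a lower bound, we may therefore replace the two groups by variables $b_iU_i$ and $1-b_iU_i$, with independent uniform $U_i$ and constants $b_i\in[0,1]$.

As a function of one such constant, the coverage is $\bar H(b)=b^{-1}\int_0^bH(y)\,dy$, where $H(y)$ is the coverage given $b_iU_i=y$. By Prékopa's theorem, the continuous function $H$ is log-concave, hence unimodal. Thus
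$$b^2\bar H'(b)=\int_0^by\,dH(y)$$
changes sign at most once, from positive to negative, and $\bar H$ is smallest at $b=0$ or $b=1$. Treating each constant in turn, we may assume that $i\le k-r$ of the *p*-values equal 0, that $j\le r-1$ equal 1, and that the other $\nu=k-i-j\ge1$ are uniform.

The coverage is then $H_\nu\{(i-j)/2\}$, where
$$H_\nu(s)=\Pr(|U_1+\dots+U_\nu-\nu/2+s|<k/2-t).$$
Each $H_\nu$ is even and nonincreasing in $|s|$, and $H_{\nu+1}(s)=\int_{s-1/2}^{s+1/2}H_\nu$. For $s\ge0$, this gives
$$H_{\nu-1}(s+1/2)\le H_\nu(s)\qquad\text{and}\qquad H_{\nu+1}(s+1/2)\le H_\nu(s).$$
So if $i\ge j$, neither raising $i$ nor lowering $j$ increases the coverage. The case $j\ge i$ is symmetric. The minimum is therefore at $(i,j)=(k-r,0)$ or $(0,r-1)$, whichever leaves fewer uniform variables, and it equals $F_n(k-t)-F_n(t)$. This value is approached when $n$ effects coincide and the others tend to infinity in the appropriate direction.

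**Part 3.** Label the trials so that $\theta_1\le\dots\le\theta_k$. The CI contains all effects exactly when $S(\theta_1)>t$ and $k-S(\theta_k)>t$. We have
$$S(\theta_1)\ge p_1(\theta_1)\qquad\text{and}\qquad k-S(\theta_k)\ge1-p_k(\theta_k),$$
and the right sides are independent uniform variables. This gives the lower bound. Both inequalities become equalities in the limit as the gaps between the effects, divided by the standard errors, tend to infinity. ∎

### A.5 Possible estimands (Theorem 4 and Corollary 5)

**The estimand.** Let $B_a=\{x:g(-x)\ge1-a\}$, which is a lower set of probability $a$. Write $\delta=\delta\{\tau(\theta)\}$. With $a=\alpha/2$, the two error probabilities are $\Pr(Z+\delta\in A_a)$ and $\Pr(Z-\delta\in B_a)$.

Assume (a). By Lemma A, the norms of $m(A_a)$ and $m(B_a)$ tend to infinity as $a\downarrow0$. Choose a sequence $a_n\downarrow0$ along which their directions converge to unit vectors $w,w'\ge0$. These vectors do not depend on $\theta$. If $w\cdot\delta<0$, then (6) gives $\Pr(Z+\delta\in A_{a_n})/a_n\to\infty$, contradicting (a). Hence $w\cdot\delta\ge0$, and likewise $w'\cdot\delta\le0$.

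Assume (b), and let $w,w'$ be the directions of the nonzero vectors $m(A_a),m(B_a)$. Replacing $\theta$ by $\lambda\theta$ replaces $\delta$ by $\lambda\delta$. Validity and (6) give
$$\lambda\,m(A_a)\cdot\delta+\lambda^2\|\delta\|^2/2\ge0\qquad\text{for all }\lambda>0.$$
Dividing by $\lambda$ and letting $\lambda\downarrow0$ shows that $w\cdot\delta\ge0$. Likewise $w'\cdot\delta\le0$.

In either case, (1) gives $\theta_w\le\tau(\theta)\le\theta_{w'}$ for all $\theta$. Applying this also to $-\theta$ shows that $\theta_w=\theta_{w'}$, so $\tau=\theta_w$. Under permutation invariance, $w\propto\mathbf 1$.

**The median estimate.** Suppose the method is valid at all levels. Every $\delta\perp w$ equals $\delta(\theta_w)$ for some $\theta$, and $\{g=1/2\}$ is a null set. Letting $\alpha\uparrow1$ in both tail bounds gives
$$\Pr(Z+\delta\in A_{1/2})=1/2\qquad\text{for all }\delta\perp w.$$
For $v\perp w$, let $e(v)$ be the endpoint, possibly infinite, of the lower half-line $\{u:uw+v\in A_{1/2}\}$. Let $Z'$ be the projection of $Z$ on $w^\perp$. Then $\mathrm E\,\Phi\{e(Z'+\delta)\}=1/2$ for all $\delta\perp w$. Completeness of the normal location family gives $e=0$ almost everywhere.

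Thus $A_{1/2}$ equals $\{w\cdot x\le0\}$ up to a null set. Since it is a lower set,
$$\{w\cdot x<0\}\subset A_{1/2}\subset\{w\cdot x\le0\}.$$
It follows that $\hat\mu(1/2)=\hat\theta_w$. ∎

**Additive methods.** Normalize $\psi_i(0)=0$. By the last display and continuity, $\sum_i\psi_i(x_i)$ is constant, hence zero, on $w^\perp$. Strict monotonicity then forces all $w_i>0$.

Put $f_i(y)=\psi_i(y/w_i)$. For $k\ge3$ and distinct $i,j,l$,
$$f_i(y)+f_j(y')+f_l(-y-y')=0.$$
Setting $y'=0$ shows that all the $f_i$ equal one odd function. That function is additive and continuous, hence linear, which gives Stouffer's method.

For $k=2$ and Edgington weights $\omega_1,\omega_2>0$, the function $\omega_1\Phi(w_2y)+\omega_2\Phi(-w_1y)$ must be constant. Letting $y\to\pm\infty$ gives $\omega_1=\omega_2$. ∎

### A.6 Construction of valid methods (Theorem 6)

Let
$$A(b,c)=\{x:x\le b,\ w\cdot x\le c\},\qquad Q(b,c)=\Pr\{Z\in A(b,c)\}.$$
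These sets are convex lower sets. Call $(b,c)$ *balanced* if $m\{A(b,c)\}\propto w$. By (8), balanced sets are valid rejection regions. The main task is to find a nested family of them.

We use the following standard matrix fact.

**(M)** *If a square matrix $J$ has nonpositive off-diagonal entries and $Jw>0$, then $J^{-1}$ exists and has nonnegative entries.*

To see this, suppose $Jy\ge0$, and let $i$ minimize $y_i/w_i$, with minimum $\lambda$. Then $0\le(Jy)_i\le\lambda(Jw)_i$, so $y\ge0$. This implication gives both claims.

**Step 1: An increasing balanced path defines a method.** Suppose that $(b(r),c(r))$, $r\in\mathbb R$, is balanced, continuous and strictly increasing in every coordinate. Suppose also that all $b_i\to\infty$ and $c\to0$ as $r\to\infty$, and that $\min_ib_i\to-\infty$ as $r\to-\infty$. Then $a(r)=Q\{b(r),c(r)\}$ increases continuously and strictly from 0 to $1/2$.

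For $w\cdot x<0$, let $g(x)=a(r)$ for the smallest $r$ with $x\in A\{b(r),c(r)\}$. Put $g=1/2$ on $w^\perp$, and $g(x)=1-g(-x)$ for $w\cdot x>0$. Then $\{g\le a(r)\}=A\{b(r),c(r)\}$, and $\{g<a(r)\}$ is its interior. With the reflected statements, this shows that $g$ is continuous and nondecreasing, and that $g(Z)$ is uniform.

Validity follows from (8) and orientation invariance. The median estimate is $\hat\theta_w$, and the CI is (2). Since $\hat\theta_w$ lies between the smallest and largest estimates, (2) gives property 2.

**Step 2: Balanced points exist.** Let $\Pi$ be the projection on $w^\perp$, and put $N(b,c)=\mathrm E[\Pi Z\,1\{Z\in A(b,c)\}]$. Balance means $N=0$. Both $Q$ and $N$ are continuously differentiable: their partial derivatives are Gaussian integrals over the faces of $A(b,c)$, which are continuous by dominated convergence. In particular,
$$s_i:=\frac{\partial Q}{\partial b_i}=\phi(b_i)\Pr\Big(Z_j\le b_j\text{ for }j\ne i,\ \sum_{j\ne i}w_jZ_j\le c-w_ib_i\Big)>0. \tag{11}$$

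For $\delta\perp w$, we have $Q(b-\delta,c)=\Pr\{Z+\delta\in A(b,c)\}$. This is log-concave in $\delta$, with gradient $N(b,c)$ at zero. Hence the balanced points on the hyperplane $w\cdot b=r$ are exactly the maximizers of $Q(\cdot,c)$ there, and they form a convex set. This set is nonempty, because $Q\to0$ as $b$ tends to infinity within the hyperplane. At a maximizer, $(s_1,\dots,s_k)\propto w$.

**Step 3: The balanced point is unique and increases with $r$.** Write $\mathrm E_A$ for expectation given $Z\in A(b,c)$. Let $D$ be the matrix whose $i$th column is
$$D_i=\mathrm E_A(Z\mid Z_i=b_i)-\mathrm E_A(Z).$$

Fix $i$. Let $Y_j$, $j\ne i$, be independent and distributed as $w_jZ_j$ given $Z_j\le b_j$. Their densities are log-concave. Let $L$ be their sum. Given $Z\in A(b,c)$ and $Z_i=y$, the variables $w_jZ_j$ are distributed as the $Y_j$ given $L\le z$, where $z=c-w_iy$.

By Efron's theorem, $\mathrm E(Y_j\mid L\le z)$ is nondecreasing in $z$. So $\mathrm E_A(Z_j\mid Z_i=y)$ is nonincreasing in $y$. Since $b_i$ is the largest possible value of $y$, the off-diagonal entries of $D$ are nonpositive.

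Moreover,
$$\mathrm E_A(w\cdot Z\mid Z_i=y)=c-\int_0^\infty\frac{\Pr(L\le z-v)}{\Pr(L\le z)}\,dv.$$
This is nondecreasing in $y$, because the distribution function of $L$ is log-concave. It tends to $-\infty$ as $y\to-\infty$, because $L$ is bounded above. Hence $w\cdot D_i>0$. Applying (M) to the transpose of $D$ shows that $D^{-1}$ exists and is nonnegative. In particular, $D^{-1}w>0$.

At a balanced point, $\partial N/\partial b_i=s_i\Pi D_i$. The kernel of $\partial N/\partial b$ is therefore spanned by the positive vector $\operatorname{diag}(s)^{-1}D^{-1}w$. Consequently, $b\mapsto(N(b,c),w\cdot b)$ has an invertible derivative there. The balanced points on each hyperplane are thus isolated, so by convexity there is only one, say $b(r,c)$.

By the implicit function theorem, $b(r,c)$ is continuously differentiable. The vector $\partial_rb$ lies in the kernel above and satisfies $w\cdot\partial_rb=1$. Hence
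$$\partial_rb(r,c)>0. \tag{12}$$

As $r\to-\infty$, the identity $w\cdot b=r$ forces $\min_ib_i\to-\infty$, uniformly in $c$. As $r\to\infty$ with $c$ fixed, some $b_j\to\infty$, so $s_j\to0$. Since $s\propto w$, all $s_i\to0$. By (11) and (12), this requires all $b_i\to\infty$. By Dini's theorem, this divergence is uniform for $c$ in compact sets.

**Step 4: Dependence on $c$.** Fix $C>1$. We show that for all sufficiently large $r$ and all $c\in[-C,0]$,
$$\partial_cb\ge-2\,\partial_rb. \tag{13}$$
By Step 3, we may assume that all $b_i$ are large and positive. Then each $s_i$ is continuously differentiable. For $k\ge3$, this follows as for $Q$. For $k=2$, the constraint $Z_j\le b_j$ in (11) is redundant. Put
$$J_{ij}=-\frac{\partial\log s_i}{\partial b_j},\qquad h_i=\frac{\partial\log s_i}{\partial c}.$$
By (11), the off-diagonal entries of $J$ are nonpositive, and $s_i$ is log-concave in $c$.

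With $y=w_ib_i-c>0$, (11) gives $s_i(b,c)\le\phi(b_i)e^{-y^2/2}$ and $s_i(b,c+y)\ge\phi(b_i)2^{-k}$. Log-concavity then yields
$$h_i\ge y/2-(k\log2)/y,$$
so $h_i\to\infty$ as $r\to\infty$, uniformly in $c\in[-C,0]$. Log-concavity also gives $s_i(b,c-v)/s_i(b,c)\le e^{-h_iv}$ for $v\ge0$. Integrating over $v$, we obtain
$$\mathrm E_A(w\cdot Z\mid Z_i=b_i)\ge c-1/h_i.$$

The set $A(b+vw,c+v)$ is the translate of $A(b,c)$ by $vw$. Differentiating the logarithm of the Gaussian integral over its $i$th face at $v=0$ gives
$$-(Jw)_i+h_i=-\mathrm E_A(w\cdot Z\mid Z_i=b_i).$$
Thus $(Jw)_i\ge h_i-C-1/h_i\ge h_i/2>0$ for large $r$. By (M), $J$ is invertible and $J^{-1}h\le2w$.

Since $s_i/w_i$ does not depend on $i$ at balanced points, both $J\partial_rb$ and $J\partial_cb-h$ are multiples of $\mathbf 1$. The first is nonzero, so $\partial_cb=J^{-1}h+\lambda\,\partial_rb$ for some $\lambda$. Taking the inner product with $w$ gives $\lambda=-w\cdot J^{-1}h\ge-2$. As $J^{-1}h\ge0$, this proves (13).

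**Step 5: Choice of the path.** Choose $C>1$ with $\Phi(1-C)<\varepsilon$, and let $B>0$. Choose $R$ so that (13) and $\min_ib_i\ge B$ hold for all $r\ge R$ and $c\in[-C,0]$.

Take a continuous, piecewise continuously differentiable function $c:\mathbb R\to(-C,0)$ with $c(R)=1-C$ and $c(r)\to0$ as $r\to\infty$. For $r>R$, require $0<c'(r)<1/2$. For $r<R$, take $c'(r)>0$ so small that its integral is below one and
$$c'(r)\max_i\max_{-C\le\gamma\le0}\frac{|\partial_cb_i(r,\gamma)|}{\partial_rb_i(r,\gamma)}<1.$$
This is possible because the maximum is continuous in $r$. By (12) and (13), every coordinate of $b\{r,c(r)\}$ is strictly increasing. By Step 3, the path has the limits required in Step 1. This proves properties 1 and 2.

For property 3, let $a=a(r)\in[\varepsilon,1/2)$. Since $a\le\Phi\{c(r)\}$, we have $r>R$, so all $b_i\ge B$. Hence $0\le\Phi(c)-a\le k\Phi(-B)$, and therefore
$$0\le c-z_a\le k\Phi(-B)/\phi(z_\varepsilon).$$
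This is at most $\varepsilon$ for large $B$.

On the event that $|\hat\theta_i-\hat\theta_w|\le B\sigma_i$ for all $i$, the limits (2) equal $\hat\theta_w\pm c\sigma_w$ at all these levels. Under homogeneity, $(\hat\theta_i-\hat\theta_w)/\sigma_i$ is centered normal with standard deviation at most $1+1/w_i$. So this event has probability at least $1-\varepsilon$ for large $B$, whatever the standard errors. ∎

### A.7 The two explicit methods

Let $w=\mathbf 1/\sqrt k$. The path (4) is balanced by permutation invariance and satisfies the other conditions of Step 1. For $\beta\le z_{\alpha_0}$, the inequality $x\le\beta\mathbf 1$ implies $w\cdot x\le\sqrt k\,z_{\alpha_0}<c$. The rejection region is then that of the $k$-trials rule, which gives the stated *p*-value and (5).

For (3), note that $V$ has a positive log-concave density on $w^\perp$. If $w\cdot x<0$, the set $\{v\in w^\perp:v\ge x\}$ is a nondegenerate simplex, which shrinks strictly when all coordinates of $x$ increase. Otherwise this set has probability zero.

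It follows that $T$ has the sign of $w\cdot x$ and increases strictly along positive directions. It is also continuous, odd and nondecreasing, with range $(-1,1)$. Hence the distribution function of $T(Z)$ is continuous and strictly increasing on $(-1,1)$. So (3) is an orientation invariant combination method with median estimate $\hat\theta_w$.

For $a<1/2$, we have $A_a=\{x:\Pr(V\ge x)\ge\ell\}$ for some $\ell\in(0,1)$. This set is permutation invariant, and it is convex by Prékopa's theorem. Validity follows from (8). Finally,
$$1-k\Phi(x_{[1]})\le\Pr(V\ge x)\le1-\Phi(x_{[1]}),$$
so (9) holds with $M(x)=x_{[1]}$. The argument of Appendix A.2 shows that the lower CI limit converges to $\theta_{(1)}$. By orientation invariance, the upper limit converges to $\theta_{(k)}$. ∎
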